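\documentclass[reqno]{amsart}
\usepackage{amssymb,fullpage,parskip,enumitem,hyperref}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lem}[Theorem]{Lemma}
\newtheorem{Prop}[Theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Theorem]{Remark}

\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Sat}{Sat}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cG}{\check{\mathbb{G}}}
\newcommand{\cM}{\check{M}}
\newcommand{\cD}{\check{\Delta}}
\newcommand{\mcB}{\mathcal{B}}
\newcommand{\mcF}{\mathcal{F}}
\newcommand{\mcH}{\mathcal{H}}
\newcommand{\mcK}{\mathcal{K}}
\newcommand{\ovot}{\mathbin{\bar{\otimes}}}
\newcommand{\fot}{\mathbin{\bar{\otimes}_{\mathcal{F}}}}
\newcommand{\wcp}{\mathbin{\bar{\rtimes}}}
\newcommand{\nd}{\mathrm{nd}}
\newcommand{\NM}[1]{{}_{L^1(#1)}\mathrm{NMod}}
\newcommand{\NMi}[1]{{}_{L^1(#1)}\mathrm{NMod}^{\|\cdot\|}}

\begin{document}

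\title{A short proof of the crossed product characterization of the
approximation property for quantum groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Crann, De Ro and Krajczok proved that a locally compact quantum group has the
approximation property precisely when the weak$^*$-crossed product and the
Fubini crossed product agree for all of its actions on dual operator spaces. We
give a short proof of their theorem, with all thirteen of its equivalent
conditions. Both directions are read off from one formula for the dual action,
and no duality theorem for crossed products is needed.
\end{abstract}
\maketitle

\section{Introduction}

Let a locally compact quantum group $\G$ act on a dual operator space $X$
through a weak$^*$-continuous coaction $\alpha: X\to X\fot L^\infty(\G)$. The
two usual descriptions of a von Neumann algebraic crossed product then give two
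spaces:
\begin{enumerate}[noitemsep]
\item The \emph{weak$^*$-crossed product} $X\wcp_\alpha\G$ is defined by
generators. It is the weak$^*$-closed span of
$\alpha(X)(1\otimes L^\infty(\cG))$.
\item The \emph{Fubini crossed product} $X\rtimes^\mcF_\alpha\G$ is defined by
an equation. It consists of the $z\in X\ovot B(L^2(\G))$ with
$(\alpha\otimes\id)(z)=(\id\otimes\Delta_l)(z)$.
\end{enumerate}
The first is contained in the second. Crann, De Ro and Krajczok
\cite[Theorem 4.1]{CDRK26} showed that equality is governed by the
\emph{approximation property (AP)}:

\textbf{Theorem \ref{main}.} \textit{A locally compact quantum group $\G$ has
the AP exactly when $X\wcp_\alpha\G=X\rtimes^\mcF_\alpha\G$ for every completely
isometric coaction $\alpha$ on a dual operator space $X$. In that case, equality
also holds for completely contractive coactions.}

The AP goes back to Haagerup and Kraus \cite{HK94}; for its quantum versions see
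\cite{KR99,DKV24}. For classical groups, Crann and Neufang \cite{CN22} deduced
the equality of the crossed products from the AP, and Andreou \cite{An23}
obtained the converse. Crann, Kazemi and Neufang \cite{CKN25} proved the first
of these implications for discrete quantum groups. The full statement in
\cite{CDRK26} lists thirteen equivalent conditions, and we prove the equivalence
of all of them.

The proof in \cite{CDRK26} extends Andreou's duality theory. It goes through
several forms of the Podle\'s condition, a Takesaki--Takai theorem for each of
the two crossed products, a three-step computation of the non-degenerate part of
$X\rtimes_\alpha^\mcF\G$, and a comparison of mixed iterated crossed products
\cite[Propositions 3.12, 3.22--3.25, Corollary 3.30]{CDRK26}. We replace all of
this by the following observation, in which $\alpha^\rtimes$ is the dual action
and $V$ is the right regular representation.

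\textbf{Proposition \ref{key}.} \textit{Every $z\in X\rtimes^\mcF_\alpha\G$
satisfies}
\[
\alpha^\rtimes(z)=V_{23}^*(\alpha\otimes\id)(z)V_{23}
\in (X\wcp_\alpha\G)\fot L^\infty(\cG).
\]

The equality is the defining equation of the Fubini crossed product, conjugated
by $V_{23}$. The membership holds because the middle expression is built from
$\alpha(X)$ and the first leg of $V$. Thus the slices of $\alpha^\rtimes(z)$ lie
in $X\wcp_\alpha\G$, and under the AP they approximate $z$. The converse follows
by applying the same formula to one explicit element of an iterated crossed
product (Proposition \ref{converse}).

Several ingredients are taken from earlier work. The map
$z\mapsto V_{23}^*(\alpha\otimes\id)(z)V_{23}$ is the Takesaki--Takai map of
\cite[Theorem 2.6]{Vae01}, studied for operator spaces in \cite{DR26,CDRK26}.
That it restricts to the dual action on a von Neumann algebraic crossed product
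is noted in \cite[Section 2.3]{CDRK26}, and a conjugation by $V_{23}$ also ends
the proof of \cite[Proposition 3.25]{CDRK26}. Relating the AP to saturation and
non-degeneracy through cyclic submodules is Andreou's idea \cite{An23}. Our
contribution is to apply the formula to arbitrary elements of the Fubini crossed
product and to see that this makes the duality theory unnecessary.

We use no result of \cite{An23,CDRK26}. Besides the basic facts listed in Section
\ref{prelim}, we quote only the equivalence of the two customary definitions of
the AP \cite[Theorem 4.4]{DKV24}, which is also background in \cite{CDRK26}.

\section{Preliminaries}\label{prelim}

We write $[S]^{w*}$ for the weak$^*$-closed linear span of $S$ and $\ovot$ for
the weak$^*$-spatial tensor product, and we use leg numbering.

\subsection{Dual operator spaces}\label{os}
A dual operator space is realized as a weak$^*$-closed subspace
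$X\subseteq B(\mcH)$. For a von Neumann algebra $N$, put
\[
X\fot N=\{z\in B(\mcH)\ovot N\mid (\id\otimes\omega)(z)\in X
\text{ for all }\omega\in N_*\}.
\]
The following facts are standard \cite{BLM04}.
\begin{enumerate}[label=(O\arabic*),noitemsep]
\item\label{O1} $X\fot B(\mcK)=X\ovot B(\mcK)$. If $X$ is a left (right) module
over a von Neumann algebra $P\subseteq B(\mcH)$, then $X\ovot B(\mcK)$ is a left
(right) module over $P\ovot B(\mcK)$.
\item\label{O2} A weak$^*$-continuous completely bounded map $\phi$ on $X$
amplifies to a weak$^*$-continuous $B(\mcK)$-bimodule map
$\phi\otimes\id: X\ovot B(\mcK)\to[\phi(X)]^{w*}\ovot B(\mcK)$, which commutes
with slicing in the second leg.
\item\label{O3} A weak$^*$-continuous linear isometry has weak$^*$-closed range
and is a weak$^*$-homeomorphism onto it.
\end{enumerate}

\subsection{Locally compact quantum groups}
Our references are \cite{KV00,KV03}, and our conventions agree with
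\cite{CDRK26}. Fix a locally compact quantum group $\G$ with dual $\hat\G$, let
$\cG=(\hat\G)'$, and abbreviate
\[
M=L^\infty(\G),\qquad \hat M=L^\infty(\hat\G),\qquad
\cM=L^\infty(\cG)=\hat M',\qquad \mcB=B(L^2(\G)).
\]
The dual of $\cG$ is $\G^{\mathrm{op}}$. The quantum group $\check{\cG}$ has
underlying algebra $M'$ and is isomorphic to $\G$. The left and right regular
representations of $\G$ are unitaries $W\in M\ovot\hat M$ and $V\in\cM\ovot M$.
Those of $\cG$ are $V$ and $\check V\in M'\ovot\cM$. The slices
$(\id\otimes\omega)(V)$ are weak$^*$-dense in $\cM$, and
\begin{equation}\label{bichar}
(\id\otimes\Delta)(V)=V_{12}V_{13},\qquad (\cD\otimes\id)(V)=V_{13}V_{23}.
\end{equation}
The comultiplications $\Delta$ and $\cD$ extend to left and right coactions on
$\mcB$:
\begin{align*}
\Delta_l(b)&=W^*(1\otimes b)W, & \Delta_r(b)&=V(b\otimes1)V^*,\\
\cD_l(b)&=V^*(1\otimes b)V, & \cD_r(b)&=\check V(b\otimes 1)\check V^*.
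\end{align*}
From the location of the legs of $W$ and $\check V$ we get
\begin{equation}\label{trivial}
\Delta_l(a)=1\otimes a\quad(a\in\cM),\qquad \cD_r(m)=m\otimes1\quad(m\in M).
\end{equation}
Only scalars $m\in M$ satisfy $\Delta(m)=1\otimes m$. The same statement for
$\hat\G$ shows that $M$ and $\cM$ generate $\mcB$, since each
$b\in M'\cap\hat M$ has $\hat\Delta(b)=(W(b\otimes 1)W^*)_{21}=1\otimes b$.
Finally, as $\Delta$ is injective, the products
$\mu\star\nu=(\mu\otimes\nu)\Delta$ span a norm-dense subspace of
$L^1(\G)=M_*$.

\subsection{The approximation property}
By definition, $\G$ has the AP when $1$ is in the weak$^*$-closure of the
Fourier algebra $\mathrm{A}(\G)$ inside its space of completely bounded left
multipliers. We use this only through the following equivalent form, which is
the definition adopted in \cite{KR99}.

\begin{Theorem}[{\cite[Theorem 4.4]{DKV24}}]\label{DKV}
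$\G$ has the AP if and only if there is a net $(\hat\omega_i)$ in $L^1(\hat\G)$
such that the maps $\Theta_i=(\hat\omega_i\otimes\id)\hat\Delta$ satisfy
$(\id\otimes\Theta_i)(y)\to y$ weak$^*$ for all $y\in B(\ell^2)\ovot\hat M$.
\end{Theorem}

For $y\in B(\mcH)\ovot M$ and $\omega\in L^1(\G)$, write
$\omega\rhd y=(\id\otimes\id\otimes\omega)(\id\otimes\Delta)(y)$.

\begin{Lem}\label{pointwise}
$\cG$ has the AP if and only if $y\in[L^1(\G)\rhd y]^{w*}$ for every Hilbert
space $\mcH$ and every $y\in B(\mcH)\ovot M$.
\end{Lem}
\begin{proof}
The dual of $\cG$ is $\G^{\mathrm{op}}$. So, by Theorem \ref{DKV}, $\cG$ has the
AP exactly when some net $(\omega_i)$ in $L^1(\G)$ satisfies
$\omega_i\rhd y\to y$ for all $y\in B(\ell^2)\ovot M$. The maps
$y\mapsto\omega\rhd y$ commute with compressions in the first leg, and each
normal functional on $B(\mcH)\ovot M$ factors through the compression to a
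separable subspace of $\mcH$. Hence such a net works for every $\mcH$.
Conversely, let $y$ be the direct sum of all contractions in $B(\ell^2)\ovot M$.
A net with $\omega_i\rhd y\to y$ has the same property on each summand.
\end{proof}

\section{Crossed products and the dual action}

\subsection{Modules and their crossed products}
An object of $\NM{\G}$ is a dual operator space $X\subseteq B(\mcH)$ with a
weak$^*$-continuous complete contraction $\alpha:X\to X\fot M$ such that
$(\alpha\otimes\id)\alpha=(\id\otimes\Delta)\alpha$. Through
$\omega\rhd x=(\id\otimes\omega)\alpha(x)$, this is the same as an
$L^1(\G)$-operator module on which each $\omega$ acts weak$^*$-continuously.
(The two continuity conditions agree because product functionals span a
norm-dense subspace of $(B(\mcH)\ovot M)_*$.) The objects with $\alpha$
completely isometric form $\NMi{\G}$. Both classes are stable under passing to
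weak$^*$-closed submodules.

To $(X,\alpha)\in\NM{\G}$ we attach the weak$^*$-closed spaces
\begin{align*}
X_\nd&=[L^1(\G)\rhd X]^{w*},\\
\Sat(X,\alpha)&=\{s\in X\fot M\mid(\alpha\otimes\id)(s)=(\id\otimes\Delta)(s)\},\\
X\rtimes^\mcF_\alpha\G&=\{z\in X\ovot\mcB\mid(\alpha\otimes\id)(z)=(\id\otimes\Delta_l)(z)\},\\
X\wcp_\alpha\G&=[\alpha(X)(1\otimes\cM)]^{w*}.
\end{align*}
Clearly $\alpha(X)\subseteq\Sat(X,\alpha)\subseteq X\rtimes^\mcF_\alpha\G$. One
calls $X$ \emph{non-degenerate} if $X_\nd=X$, and \emph{saturated} if
$\Sat(X,\alpha)=\alpha(X)$. Crossed products by $\cG$ are formed in the same
way, with $\cD_l$ and $M'$ in place of $\Delta_l$ and $\cM$.

For the rest of this section, fix $(X,\alpha)\in\NM{\G}$ and put
\[
C=X\wcp_\alpha\G,\qquad F=X\rtimes_\alpha^\mcF\G.
\]
By \eqref{trivial} and \ref{O2}, $F$ is a right $(1\otimes\cM)$-module, so
$C\subseteq F$.

\begin{Lem}[cf.\ {\cite[Lemma 3.10]{CDRK26}}]\label{bimodule}
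The space $C\ovot\mcB$ is invariant under conjugation by $V_{23}^*$.
\end{Lem}
\begin{proof}
By \ref{O1}, it suffices to show that $C$ is a $(1\otimes\cM)$-bimodule. It is a
right module by definition. Hence, for $x\in X$, \ref{O1} and \ref{O2} give
\[
V_{23}\,\alpha(x)_{12}=(\id\otimes\Delta)(\alpha(x))\,V_{23}
=(\alpha\otimes\id)(\alpha(x))\,V_{23}\in C\ovot\mcB .
\]
Slicing the third leg shows that $(1\otimes a)\alpha(x)\in C$ for a
weak$^*$-dense set of $a\in\cM$, hence for all $a\in\cM$. So $C$ is also a left
module.
\end{proof}

\subsection{The dual action}
Let $\alpha^\rtimes$ be the restriction of $\id\otimes\cD_r$ to $F$. It is a
weak$^*$-continuous complete isometry.

\begin{Prop}\label{key}
For every $z\in F$,
\begin{equation}\label{formula}
\alpha^\rtimes(z)=V_{23}^*(\alpha\otimes\id)(z)V_{23}\in C\fot\cM.
\end{equation}
In particular, $(C,\alpha^\rtimes)$ and $(F,\alpha^\rtimes)$ belong to
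$\NMi{\cG}$, and $F_\nd\subseteq C$.
\end{Prop}
\begin{proof}
We have $\cD_r(b)=V^*\Delta_l(b)V$ for all $b\in\mcB$. Indeed, both sides are
normal $*$-homomorphisms in $b$. By \eqref{trivial}, both send $m\in M$ to
$m\otimes1$ and $a\in\cM$ to $\cD(a)$, and $M$ and $\cM$ generate $\mcB$. For
$z\in F$ we therefore get
\[
\alpha^\rtimes(z)=V_{23}^*(\id\otimes\Delta_l)(z)V_{23}
=V_{23}^*(\alpha\otimes\id)(z)V_{23}.
\]
Now $(\alpha\otimes\id)(z)\in C\ovot\mcB$ by \ref{O2}, so
$\alpha^\rtimes(z)\in C\ovot\mcB$ by Lemma \ref{bimodule}. Since $\cD_r$ takes
values in $\mcB\ovot\cM$, this proves \eqref{formula}. The last assertions
follow because $C\subseteq F$ and $\cD_r$ is a coaction.
\end{proof}

\begin{Prop}\label{converse}
Let $E$ be either $C$ or $F$. If
$E\rtimes^\mcF_{\alpha^\rtimes}\cG=E\wcp_{\alpha^\rtimes}\cG$, then
$\Sat(X,\alpha)=[\alpha(X)]^{w*}$.
\end{Prop}
\begin{proof}
Let $s\in\Sat(X,\alpha)$. Then $\alpha^\rtimes(s)=s\otimes1$ by \eqref{trivial},
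so $s\in C$ by \eqref{formula}. By Lemma \ref{bimodule}, the element
\[
z=V_{23}^*\,s_{12}\,V_{23}
\]
lies in $C\ovot\mcB\subseteq E\ovot\mcB$. The homomorphism
$\id\otimes\cD_r\otimes\id$ sends $s_{12}$ to $s_{12}$ and, by \eqref{bichar},
$V_{23}$ to $V_{24}V_{34}$. Hence
\[
(\alpha^\rtimes\otimes\id)(z)=V_{34}^*V_{24}^*\,s_{12}\,V_{24}V_{34}
=V_{34}^*\,z_{124}\,V_{34}=(\id\otimes\id\otimes\cD_l)(z).
\]
Thus $z\in E\rtimes^\mcF_{\alpha^\rtimes}\cG$, and the hypothesis gives
$z\in[\alpha^\rtimes(E)(1\otimes1\otimes M')]^{w*}$. Conjugate by $V_{23}$,
which commutes with $1\otimes1\otimes M'$. By \eqref{formula} and \ref{O2},
\[
s\otimes1\in[(\alpha\otimes\id)(E)(1\otimes1\otimes M')]^{w*}
\subseteq[\alpha(X)]^{w*}\ovot\mcB .
\]
So $s\in[\alpha(X)]^{w*}$. The reverse inclusion always holds.
\end{proof}

\section{Characterizations of the AP}

We keep the numbering of the conditions in \cite{CDRK26}. Since
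$\check{\cG}\cong\G$, the statement in the introduction is the equivalence of
(1), (12) and (13), applied with $\cG$ in place of $\G$.

\begin{Theorem}[{\cite[Theorem 4.1]{CDRK26}}]\label{main}
For a locally compact quantum group $\G$, the conditions below are equivalent.
\begin{enumerate}[noitemsep]
\item $\cG$ has the AP.
\item All objects of $\NMi{\G}$ are saturated.
\item $\Sat(X,\alpha)=[\alpha(X)]^{w*}$ whenever $(X,\alpha)\in\NM{\G}$.
\item All objects of $\NMi{\G}$ are non-degenerate.
\item All non-degenerate objects of $\NMi{\G}$ are saturated.
\item $\Sat(X,\alpha)=[\alpha(X)]^{w*}$ whenever $(X,\alpha)\in\NM{\G}$ is
non-degenerate.
\item All saturated objects of $\NMi{\G}$ are non-degenerate.
\item $(X\rtimes^\mcF_\alpha\G)\rtimes^\mcF_{\alpha^\rtimes}\cG
=(X\rtimes^\mcF_\alpha\G)\wcp_{\alpha^\rtimes}\cG$ whenever
$(X,\alpha)\in\NMi{\G}$.
\item The equality in $(8)$ holds whenever $(X,\alpha)\in\NM{\G}$.
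\item $(X\wcp_\alpha\G)\rtimes^\mcF_{\alpha^\rtimes}\cG
=(X\wcp_\alpha\G)\wcp_{\alpha^\rtimes}\cG$ whenever $(X,\alpha)\in\NMi{\G}$.
\item The equality in $(10)$ holds whenever $(X,\alpha)\in\NM{\G}$.
\item $Y\rtimes^\mcF_\beta\cG=Y\wcp_\beta\cG$ whenever $(Y,\beta)\in\NMi{\cG}$.
\item The equality in $(12)$ holds whenever $(Y,\beta)\in\NM{\cG}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
The following implications are specializations:
\begin{gather*}
(3)\Rightarrow(2)\Rightarrow(5),\qquad (3)\Rightarrow(6)\Rightarrow(5),\qquad
(4)\Rightarrow(7),\\
(13)\Rightarrow(12)\Rightarrow(9)\Rightarrow(8),\qquad
(12)\Rightarrow(11)\Rightarrow(10).
\end{gather*}
Here the first line uses that $\alpha(X)$ is weak$^*$-closed for isometric
$\alpha$, by \ref{O3}. The second uses that dual actions are completely
isometric. The five steps below close all the cycles.

$(1)\Rightarrow(3)+(4)$. Let $(X,\alpha)\in\NM{\G}$ and
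$s\in\Sat(X,\alpha)\subseteq B(\mcH)\ovot M$. Slicing the equation for $s$ gives
$\omega\rhd s=\alpha((\id\otimes\omega)(s))$ for $\omega\in L^1(\G)$. By Lemma
\ref{pointwise}, $s\in[\alpha(X)]^{w*}$, which proves (3). For $s=\alpha(x)$,
the same argument gives $\alpha(x)\in[\alpha(L^1(\G)\rhd x)]^{w*}$. If $\alpha$
is isometric, then $x\in X_\nd$ by \ref{O3}.

$(4)\Rightarrow(13)$. Let $(Y,\beta)\in\NM{\cG}$. Proposition \ref{key}, applied
to $\cG$, shows that $Y\rtimes^\mcF_\beta\cG$ is an object of
$\NMi{\check{\cG}}$ whose non-degenerate part lies in $Y\wcp_\beta\cG$. As
$\check{\cG}\cong\G$, this object is non-degenerate by (4). So the two crossed
products coincide.

$(8)\Rightarrow(2)$ and $(10)\Rightarrow(2)$. Apply Proposition \ref{converse}
and \ref{O3}.

$(5)\Rightarrow(1)$. We verify the criterion of Lemma \ref{pointwise}. Let
$y\in B(\mcH)\ovot M$, and regard it as an element of
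\[
(N,\gamma)=(B(\mcH)\ovot\mcB,\ \id\otimes\Delta_r)\in\NMi{\G}.
\]
The action on $N$ extends the one in that lemma. The submodule
$Y=[L^1(\G)\rhd y]^{w*}$ is non-degenerate, because the products $\mu\star\nu$
span a dense subspace of $L^1(\G)$. By (5), it is saturated. The slices of
$\gamma(y)$ lie in $Y$, so $\gamma(y)\in\Sat(Y,\gamma)=\gamma(Y)$. Hence
$y\in Y$.

$(7)\Rightarrow(1)$. With $y$, $N$ and $Y$ as in the previous step, put
\[
Z=\{w\in N\mid L^1(\G)\rhd w\subseteq Y\}.
\]
This is a weak$^*$-closed submodule with $y\in Z$ and $Z_\nd\subseteq Y$. It
suffices to show that $Z$ is saturated, since (7) then gives
$y\in Z=Z_\nd\subseteq Y$.

Let $t\in\Sat(Z,\gamma)$, so that
$(\id\otimes\id\otimes\Delta)(t)=V_{23}t_{124}V_{23}^*$. By \eqref{bichar}, the
element $t'=V_{23}^*tV_{23}\in N\ovot M$ satisfies
\[
(\id\otimes\id\otimes\Delta)(t')
=V_{24}^*V_{23}^*\,(V_{23}t_{124}V_{23}^*)\,V_{23}V_{24}=t'_{124}.
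\]
So every slice $m=(\rho\otimes\id)(t')$ with $\rho\in N_*$ has
$\Delta(m)=1\otimes m$, and is therefore a scalar. Thus $t'=w\otimes1$ for some
$w\in N$, that is, $t=\gamma(w)$. Since $t\in Z\fot M$, we have $\nu\rhd w\in Z$,
and hence $(\mu\star\nu)\rhd w\in Y$, for all $\mu,\nu\in L^1(\G)$. By density,
$w\in Z$. So $t\in\gamma(Z)$, as required.
\end{proof}

\begin{Rem}
Formula \eqref{formula} makes the approximation explicit, in the spirit of the
Fej\'er theorems of \cite{CN22,CKN25}. Suppose that $\G$ has the AP. The proof
of Lemma \ref{pointwise}, applied to $\cG$, gives a net $(\check\omega_i)$ in
$L^1(\cG)$ such that
\[
\alpha^\rtimes(\check\omega_i\rhd z)=\check\omega_i\rhd\alpha^\rtimes(z)
\longrightarrow\alpha^\rtimes(z)
\]
for all $(X,\alpha)\in\NM{\G}$ and $z\in X\rtimes^\mcF_\alpha\G$. By \ref{O3},
$\check\omega_i\rhd z\to z$. Since $\cM$ is in standard form, we can write
$\check\omega_i=\omega_{\xi_i,\eta_i}$, where
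$\omega_{\xi,\eta}=\langle\xi,\cdot\,\eta\rangle$. Fix an orthonormal basis
$(e_k)$ of $L^2(\G)$, and put $z_{kl}=(\id\otimes\omega_{e_k,e_l})(z)\in X$ and
$v_k(\xi)=(\id\otimes\omega_{e_k,\xi})(V)\in\cM$. Expanding \eqref{formula} in
this basis yields
\[
z=\lim_i\,\lim_K\sum_{k,l\in K}
(1\otimes v_k(\xi_i))^*\,\alpha(z_{kl})\,(1\otimes v_l(\eta_i)),
\]
where $K$ runs over finite sets of indices and both limits are weak$^*$.
\end{Rem}

\end{document}
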